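# Reflective ability and its limitation by locality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that local commutativity restricts reflective scattering more strongly than unitarity does. If the elastic $pp$ scattering matrix tends to $-1$ at all fixed impact parameters, then the $\pi^0p$ one tends to $+1$, so the proton becomes transparent to pions. The only dynamical input is that the reaction $pp\to pp\pi^0$ occurs at finite energy. The limit $R\to1$ of rational unitarization is therefore excluded whenever $\pi p$ scattering remains black, grey or reflective.

## 1 Introduction. Total reflection

The reflective ability $R(s)=|S(s,0)|$, defined when the elastic matrix element $S(s,b)$ is negative, was proposed by Troshin and Tyurin [1] as a probe of hadron asymptotics. Their rational unitarization,
$$
S=\frac{1-U}{1+U},\qquad U(s,b)=g(s)\,\omega(b),\qquad g(s)\sim s^\lambda, \tag{1}
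$$
gives $R=(g-1)/(g+1)\to1$. It also gives $S\to-1$ uniformly on every bounded range of $b$ [2]. We call this limit total reflection.

Whether total reflection is admissible has been disputed. Martin considered it very unlikely but did not exclude it [3]. Khoze, Martin and Ryskin argued that only a black disk is consistent with multiparticle unitarity [4]. Their argument uses multi-Reggeon diagrams and an eikonal gap survival factor, and the latter is contested in [5]. Kancheli's arguments against a grey disk rest on the parton model [6]. On the other side, a numerical bootstrap of the $2\to2$ amplitude favours a reflecting ring [7].

We treat the question in local quantum field theory, without Regge or eikonal assumptions. Let $m$ and $\mu$ be the proton and $\pi^0$ masses, and put $q^\pm=q^0\pm q^3$ and $\gamma=2m/\mu\simeq14$. We assume that the amplitude of $p(p_1)\,p(p_2)\to p(q_1)\,p(q_2)\,\pi^0(k)$ does not vanish identically in the open region
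$$
p_1^->\gamma p_2^-,\qquad q_2^->\gamma k^-,\qquad q_1^->\gamma\,(q_2^-+k^-). \tag{2}
$$
This is an empirical input at finite energy. At beam momenta of about 20 GeV, where single-pion production is well established [8], the region already contains dissociation of the target with a backward pion.

Let a stable hadron, for example a proton, be prepared in a normalized wave packet $\psi$. Boost it along the $z$ axis by a rapidity $\eta_n\to\infty$, displace it transversely by an arbitrary $\mathbf b_n$, and call the result $\psi_n$. Its elastic scattering on a target of type $j=p,\pi^0$ is described by the operator
$$
\langle\varphi'|S^j_n\varphi\rangle=\langle(\varphi'\times\psi_n)^{\rm out}|(\varphi\times\psi_n)^{\rm in}\rangle \tag{3}
$$
on the one-particle states of the target. This is $S(s,b)$ folded with wave packets. **We prove that, for any constant $\zeta$ with $|\zeta|=1$,**
$$
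S_n^{p}\to\zeta\quad\Longrightarrow\quad S_n^{\pi^0}\to1, \tag{4}
$$
where both limits mean convergence of all matrix elements. Total reflection is the case $\zeta=-1$. Section 2 develops the consequences of locality. Section 3 proves (4) and derives the resulting gap below the unitarity limit.

## 2 Total reflection vs local commutativity

**Setting.** We use the standard framework [9], with electromagnetic and weak interactions switched off.

- The Poincaré group acts by unitary operators $V$, with $V(x)=e^{iP\cdot x}$, positive energy and a unique vacuum $\Omega$.
- Bounded field operators, carrying baryon number and charge, are attached covariantly to bounded regions. They obey the normal Bose–Fermi commutation relations at spacelike separation. Those localized in any wedge generate a dense set from $\Omega$ (the Reeh–Schlieder property).
- The mass gap is $\mu$, and the spinless $\pi^0$ is the only neutral particle of this mass. Each particle considered has an isolated mass shell in its charge sector. In the proton and antiproton sectors, the only mass below $m+\mu$ is $m$.

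Asymptotic completeness is not needed.

Put $u=(t-z)/2$ and $v=(t+z)/2$, so that $q\cdot x=q^+u+q^-v-\mathbf q_\perp\cdot\mathbf x_\perp$. The wedges $W=\{u<0<v\}$ and $W'=-W$ are spacelike separated. Let $\mathcal F_\pm$ be the algebras generated by the operators localized in compact subsets of $\pm u>0$. The symbol $O(\tau^{-\infty})$ denotes decrease faster than any power of $|\tau|$.

For a local operator $A$ write
$$
A(f)=\int d^4x\,f(x)\,V(x)AV(x)^*,\qquad \hat f(q)=\int d^4x\,f(x)e^{iq\cdot x}.
$$
The operator $A(f)$ transfers only momenta in the support of $\hat f$, and $\|A(f)\|\le\|A\|\,\|f\|_1$. Let $A$ carry the charges of a particle, and let $\hat f$ be smooth and supported near a point of its mass shell $q^0=E_{\mathbf q}$. The Haag–Ruelle operator is
$$
A_\tau=A(f_\tau),\qquad \hat f_\tau(q)=\hat f(q)\,e^{i\tau(q^0-E_{\mathbf q})}.
$$
We use three known results.

(a) The vector $\varphi=A_\tau\Omega$ is a one-particle state independent of $\tau$, and $A_\tau^*\Omega=0$. Such packets span a dense set, and we take $\psi$ to be one of them. The norms of $A_\tau$ and $dA_\tau/d\tau$ grow at most polynomially. Up to $O(\tau^{-\infty})$ in norm, both operators are localized in $\tau\Gamma$, where $\Gamma$ is any neighbourhood of $\{(1,\mathbf q/E_{\mathbf q}):q\in\operatorname{supp}\hat f\}$ [9, 10].

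(b) As $\tau\to-\infty$, $A_\tau$ adds the particle $\varphi$ to an in-state whose particles have other velocities. As $\tau\to+\infty$ it does the same to an out-state. The result does not depend on the Lorentz frame used to define $A_\tau$ [9].

(c) If $C$ commutes with the time translates of $C'$ for $|t|<d$, then their connected vacuum expectation value is at most $e^{-\mu d}\|C\|\|C'\|$ in modulus [11].

For a Fermi operator, $\|A_\tau\|$ is in fact bounded. Indeed, $A_\tau=\int d^3x\,y_\tau(\mathbf x)A_0(\tau,\mathbf x)$, where $y_\tau$ is a free wave packet whose Fourier transform at $\tau=0$ equals one on the support of $\hat f$. Its $L^2$ norm is constant, so
$$
\|A_\tau\|^2\le\|\{A_\tau,A_\tau^*\}\|\le\|y_0\|_2^2\int d^3x\,\|\{A_0(\mathbf x),A_0^*\}\|<\infty. \tag{5}
$$

**The fast hadron.** Away from the plane $u=0$, the state $\psi_n$ looks like the vacuum. This is the familiar shock-wave picture [12], which we need with an error estimate.

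By (a), up to $O(d^{-\infty})$ we can write $\psi=Z\Omega$. Here $Z$ is localized in $\{u>-d,\ v<-2cd\}$, its norm is polynomially bounded in $d$, and $0<c<1$ depends only on $\psi$.

Let $C$ be localized in $\{u<-\alpha,\ v>-\beta\}$, with $\alpha,\beta>0$. Undoing the displacement and the boost moves it to $\{u<-\alpha e^{\eta_n},\ v>-\beta e^{-\eta_n}\}$. Choose $d=\alpha e^{\eta_n}/2$. If $\beta\le c\alpha e^{2\eta_n}/2$, this region and that of $Z$ stay spacelike separated under time translations with $|t|<2cd$.

The Fermi part of $C$ has zero expectation value in both $\psi_n$ and $\Omega$. The transported Bose part commutes with $Z$, and we apply (c) to it and $Z^*Z$. This gives, for every $N$,
$$
|\langle\psi_n|C\psi_n\rangle-\langle\Omega|C\Omega\rangle|\le c_N\|C\|\,(\alpha e^{\eta_n})^{-N}, \tag{6}
$$
uniformly in $\mathbf b_n$. Placing $Z$ in the future gives the same estimate for $C$ localized in $\{u>\alpha,\ v<\beta\}$.

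**The limiting operator.** Let $\operatorname{Lim}$ be the limit along a free ultrafilter. It exists for every bounded sequence and agrees with the ordinary limit when that exists. Define $T$ by
$$
\langle X\Omega|T\,C\Omega\rangle=\operatorname{Lim}\,\langle X\psi_n|C\psi_n\rangle,\qquad X\in\mathcal F_+,\quad C\in\mathcal F_-. \tag{7}
$$
By (6), $\|X\psi_n\|\to\|X\Omega\|$ and $\|C\psi_n\|\to\|C\Omega\|$. Hence $T$ is well defined on the whole Hilbert space, and
$$
\|T\|\le1,\qquad T\Omega=T^*\Omega=\Omega,\qquad [T,e^{ivP^-}]=0. \tag{8}
$$
The last property holds because $v$-translations preserve $\mathcal F_\pm$, while $P^-=O(e^{-\eta_n})$ on $\psi_n$. In particular, $T$ commutes with the projection $\Pi_\kappa$ onto $P^-<\kappa$.

To relate $T$ to scattering, let $A_\tau$ create a target packet $\varphi$. The operator $dA_\tau/d\tau$ annihilates $\Omega$. For large negative $\tau$, its local approximation $D_\tau$ lies in a region with $\alpha$ and $\beta$ proportional to $|\tau|$. Applying (6) to $D_\tau^*D_\tau$ gives $\|(dA_\tau/d\tau)\psi_n\|=O(\tau^{-\infty})$ uniformly for large $n$. Integration from $-\infty$ and (b) yield
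$$
\|(\varphi\times\psi_n)^{\rm in}-A_\tau\psi_n\|=O(\tau^{-\infty}),
$$
again uniformly, and similarly for out-states. The limits in $n$ and $\tau$ may therefore be interchanged in (7), with the result
$$
\langle\varphi'|T\varphi\rangle=\operatorname{Lim}\,\langle\varphi'|S_n^j\varphi\rangle. \tag{9}
$$
Since $T$ is a contraction, the hypothesis of (4) implies $T\varphi=\zeta\varphi$ and $T^*\varphi=\bar\zeta\varphi$ for every proton state $\varphi$.

**An inequality from locality.** Let $A$ be localized in $W$ and $X$ in $W'$, each of Bose or Fermi type. Suppose that
$$
\xi\equiv A^*\Omega=\xi_1+r,\qquad T\xi_1=\bar\zeta\xi_1,\qquad r\perp\xi_1 .
$$
For $C\in\mathcal F_-$, local commutativity gives
$$
\langle X\Omega|TAC\Omega\rangle=\pm\operatorname{Lim}\,\langle A^*\psi_n|X^*C\psi_n\rangle .
$$
For $D\in\mathcal F_+$, Eqs. (6) and (7) give
$$
\operatorname{Lim}\,\langle D\psi_n|X^*C\psi_n\rangle=\langle XD\Omega|TC\Omega\rangle,
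$$
$$
\operatorname{Lim}\,\|(A^*-D)\psi_n\|^2=\|\xi\|^2-\|T\xi\|^2+\|D\Omega-T\xi\|^2 .
$$
Let $D\Omega\to T\xi$, and let $C\Omega$ tend to an arbitrary vector $\chi$. The Schwarz inequality then yields
$$
|\langle X\Omega|TA\chi\rangle\mp\langle XT\xi|T\chi\rangle|\le\|X\|\,\|\chi\|\,(\|\xi\|^2-\|T\xi\|^2)^{1/2}.
$$
Because $T$ is a contraction, $T^*\xi_1=\zeta\xi_1$, so $Tr\perp\xi_1$. The square root is thus at most $\|r\|$, and $\|T\xi-\bar\zeta\xi\|\le2\|r\|$. Commuting $A$ and $X$ once more gives $\pm\langle X\bar\zeta\xi|T\chi\rangle=\zeta\langle X\Omega|AT\chi\rangle$. Therefore
$$
|\langle X\Omega|(TA-\zeta AT)\chi\rangle|\le3\,\|X\|\,\|\chi\|\,\|r\|. \tag{10}
$$
This is a quantitative form of Choi's multiplicative-domain argument [13]. It extends to norm limits of such $A$, with $\xi_1$ the projection of $A^*\Omega$ on a fixed subspace where $T=\bar\zeta$. It also holds after the exchange $W\leftrightarrow W'$, $T\to T^*$, $\zeta\to\bar\zeta$.

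The right side of (10) contains neither $\|A\|$ nor $\|\xi_1\|$. This matters because both will be allowed to grow exponentially.

**Creation operators in a wedge.** Inequality (10) does not apply directly to $A_\tau$, which is localized in the remote past or future. We replace $A_\tau$ by a wedge operator that has the same action on states of small $P^-$. The idea is related to crossing [14] and to polarization-free generators [10]. The temperateness assumed in [10], which excludes interaction in four dimensions, is not required here.

Let $A$ carry proton or antiproton charges. Let $\hat f$ be supported near a point $p$ of the mass shell with
$$
p^->\gamma\kappa,\qquad\kappa>0. \tag{11}
$$
A Lorentz transformation fixing the vector $(1,0,0,1)$ brings $\mathbf p_\perp$ to zero and changes neither $u$ nor $P^-$. We define $A_\tau$ and $W$ in that frame, where $p^+p^-=m^2$. Put $a=1+\mu/m$ and
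$$
\Theta(q)=\ln(q^++ap^+)+\ln\frac{q^-+\kappa}{q^-+ap^-},
$$
$$
F_L(q)=\big[(q^++ap^+)(q^-+\kappa)(q^-+ap^-)\big]^6e^{-iL\Theta(q)},\qquad L>0,
$$
with principal logarithms. For fixed $L$, the function $F_L$ is holomorphic and polynomially bounded in $\operatorname{Im}q^+<0$, $\operatorname{Im}q^->0$. On the real boundary, $\operatorname{Im}\Theta=\pi$ in the set
$$
Q=\{q^+>-ap^+,\ -ap^-<q^-<-\kappa\},
$$
and $\operatorname{Im}\Theta\le0$ outside it. Thus $|e^{-iL\Theta}|\le1$ outside $Q$.

For $\tau<0$ take $L=\ell m^2|\tau|/2p^0$, with $\ell$ to be fixed, and define $\hat\varrho_\tau=\hat f_\tau/F_L$. This is a fixed smooth function of compact support multiplied by $\exp i[\tau(q^0-E_{\mathbf q})+L\Theta]$. In its inverse Fourier transform, the phase is stationary at $q=p$ when
$$
u=\frac{|\tau|p^-}{2p^0}\left[\frac{\ell}{1+a}-1\right],\qquad
v=\frac{|\tau|p^+}{2p^0}\left[\frac{\ell}{1+\kappa/p^-}-\frac{\ell}{1+a}-1\right].
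$$
At $\ell=1+a$ the second bracket is positive exactly when $\kappa/p^-<(a-1)/2$, which is (11). We fix $\ell$ slightly below $1+a$, so that $u<0<v$.

If the support of $\hat f$ is small enough, all stationary positions $x/|\tau|$ lie in a fixed compact subset of $W$. Choose $\theta\in C_c^\infty(W)$ equal to one near that subset, and write
$$
\varrho_\tau=\varrho^W_\tau+e_\tau,\qquad \varrho_\tau^W(x)=\theta(x/|\tau|)\,\varrho_\tau(x).
$$
Repeated integration by parts shows that $e_\tau=O(\tau^{-\infty})$ in every Schwartz seminorm. With $1_Q$ the indicator function of $Q$, we have
$$
\hat f_\tau=F_L\hat\varrho^W_\tau+1_QF_L\hat e_\tau+(1-1_Q)F_L\hat e_\tau. \tag{12}
$$
Owing to the sixth-order zeros of $F_L$, each term has five continuous integrable derivatives. Each is therefore the Fourier transform of an $L^1$ function, whose norm is controlled by those derivatives. Smearing $A$ with these functions gives three operators.

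- By the Paley–Wiener theorem, the first function is supported in $|\tau|\operatorname{supp}\theta+\overline W$. For large $|\tau|$ the corresponding operator $G_\tau$ is a norm limit of operators localized in $W$.
- The second operator, $H_\tau$, may be exponentially large. It lowers $P^-$ by at least $\kappa$, so $H_\tau\Pi_\kappa=0$. The momenta in $H_\tau^*\Omega$ satisfy $-P\in Q$, hence $P^2\le P^+P^-<a^2m^2=(m+\mu)^2$. Thus $H_\tau^*\Omega$ is exactly a one-antiparticle state.
- The third operator has norm $O(\tau^{-\infty})$, because outside $Q$ the derivatives of $F_L$ through fifth order are polynomially bounded in $L$ and $q$.

Since $A_\tau^*\Omega=0$, the vector $G_\tau^*\Omega$ lies within $O(\tau^{-\infty})$ of the one-antiparticle space. Also $\|(G_\tau-A_\tau)\Pi_\kappa\|=O(\tau^{-\infty})$. For $\tau>0$, the same construction with the complex conjugate of $F_L$ gives an operator in $W'$.

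Suppose now that $T=\bar\zeta$ on the one-antiparticle space. Apply (10) to $G_\tau$ with $\chi=\Pi_\kappa\chi$, and use $[T,\Pi_\kappa]=0$ to replace $G_\tau$ by $A_\tau$. The bound (5) extends the result from the dense set $X\Omega$ to all vectors. We obtain the weak limits
$$
\begin{aligned}
(TA_\tau-\zeta A_\tau T)\,\Pi_\kappa&\to0,&&\tau\to-\infty,\\
(T^*A_\tau-\bar\zeta A_\tau T^*)\,\Pi_\kappa&\to0,&&\tau\to+\infty.
\end{aligned}\tag{13}
$$

## 3 Asymptotics of reflective ability

**Proof of (4).** By (9), $T=\zeta$ on proton states. Use (13) for an operator creating antiprotons, with $\zeta$ replaced by $\bar\zeta$, and apply it to $\Omega$. Here $\kappa$ can be arbitrarily small, so (11) allows every momentum. Hence $T=\bar\zeta$ on all antiproton states, and (13) holds as written for operators creating protons.

Choose a point of the region (2) in the support of the production amplitude. There are packets of the form (a), concentrated as closely as we wish near its five momenta, for which
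$$
\langle(\varphi_1'\times\varphi_2'\times\chi)^{\rm out}|\Psi\rangle\ne0,\qquad \Psi=(\varphi_1\times\varphi_2)^{\rm in}. \tag{14}
$$
Here $\chi$ is the pion packet. The inequalities (2) ensure that the velocities within each state are distinct.

The first inequality in (2) allows us to apply the first line of (13) to $\varphi_2$, with $A_\tau$ creating $\varphi_1$. This gives
$$
T\Psi=\zeta^2\Psi. \tag{15}
$$

Let $c_1$ and $c_2$ be weak limit points, as $\tau\to+\infty$, of the operators creating $\varphi_1'$ and $\varphi_2'$. They exist by (5). Take $\kappa$ slightly above $k^-$ and $\kappa'$ slightly above $\kappa+q_2^-$. For narrow packets,
$$
\Pi_\kappa\chi=\chi,\qquad c_2\Pi_\kappa=\Pi_{\kappa'}c_2\Pi_\kappa.
$$
The other two inequalities in (2) are condition (11) for the pairs $(c_2,\kappa)$ and $(c_1,\kappa')$. Using the second line of (13) twice, we get
$$
T^*c_1c_2\Pi_\kappa=\bar\zeta^{\,2}c_1c_2T^*\Pi_\kappa .
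$$
Take the adjoint and apply it to $\Psi$. By (15) the proton phases cancel:
$$
T\Xi=\Xi,\qquad \Xi=\Pi_\kappa c_2^*c_1^*\Psi. \tag{16}
$$
The vector $\Xi$ is neutral, and $\langle\chi|\Xi\rangle$ is the amplitude (14). Thus $\Xi$ has a nonzero one-pion component.

Equation (16) also holds for every translate of $\Xi$, since translation only multiplies each $\hat f$ by $e^{iq\cdot x}$. Next, let $\Lambda$ belong to the group generated by $z$-boosts and the Lorentz transformations fixing $(1,0,0,1)$. Such a $\Lambda$ preserves $\mathcal F_\pm$ and rescales $P^-$, so $V(\Lambda)^*TV(\Lambda)$ has all the properties used above. Consequently $T=1$ on the closed span of the vectors $V(\Lambda)V(x)\Xi$.

This span is translation invariant, so it contains the projection of $\Xi$ on mass $\mu$. Its one-pion part is therefore nonzero. Being translation invariant, that part consists of all wave functions supported in some measurable subset of the mass shell. The transformations $\Lambda$ act transitively on the shell, so the subset has full measure. Hence $T=1$ on all $\pi^0$ states. This holds for every ultrafilter, and (9) gives (4). $\square$

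**The gap below the unitarity limit.** We now take a proton projectile, put $\mathbf b_n=0$ and use units with $m=1$. Let $S^j(s,b)$ denote the elastic partial-wave matrix with total angular momentum $J=b\sqrt s/2$. The operator (3) is the average of this matrix over the two-particle packet.

For smooth packets of compact momentum support, $s$ lies between two fixed multiples of $e^{\eta_n}$. Each component of the total Pauli–Lubanski vector is at most linear in a four-vector or antisymmetric tensor belonging to the projectile. Its action on the packet therefore has norm $O(e^{\eta_n})$. It follows that $\langle sJ(J+1)\rangle=O(e^{2\eta_n})$, and so $\langle b^2\rangle=O(1)$. By Chebyshev's inequality, large $b$ contributes uniformly little to (3).

Suppose that the proton remains opaque to pions, in the following sense. There is an $\epsilon>0$ such that, on every bounded range of $b$,
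$$
\operatorname{Re}S^{\pi^0}(s,b)\le1-\epsilon \tag{17}
$$
for sufficiently large $s$. Any expanding black, grey or reflective disk satisfies (17). Then there is a finite $N$ such that, for all sufficiently large $s$ and every $|\zeta|=1$,
$$
\sup_{b\le N,\ \ s/N\le s'\le Ns}\ \|S^p(s',b)-\zeta\|\ \ge\ \frac1N. \tag{18}
$$
Otherwise there would be energies $s_N\to\infty$ and phases $\zeta_N$ violating (18) for $N=1,2,\dots$. Pass to a subsequence with $\zeta_N\to\zeta$, and put $e^{\eta_N}=s_N$. The preceding paragraph gives $S_N^p\to\zeta$ on smooth packets, and then on all packets by density. Equation (4) gives $S_N^{\pi^0}\to1$, which contradicts (17).

With $\zeta=-1$, Eq. (18) excludes the asymptotics of (1) for every $g(s)\to\infty$ and every positive continuous $\omega(b)$. More generally, suppose that $S^p(s,b)\to-R_\infty$ uniformly on bounded ranges of $b$. Then
$$
R_\infty<1,\qquad h_{\rm inel}(s,0)=\frac{1-|S^p(s,0)|^2}{4}\ \to\ \frac{1-R_\infty^2}{4}>0. \tag{19}
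$$
Central collisions keep a finite probability of being inelastic.

For the flat profile considered in [1], a disk of radius $r\propto\ln s$ with a thin edge, one has to leading order
$$
\sigma_{\rm tot}=2\pi r^2(1+R_\infty),\qquad \sigma_{\rm el}=\pi r^2(1+R_\infty)^2,\qquad B=r^2/4,
$$
where $B$ is the forward slope. Both $\sigma_{\rm el}/\sigma_{\rm tot}$ and $Y=\sigma_{\rm tot}/16\pi B$ then tend to $(1+R_\infty)/2<1$. The inelastic cross-section grows as $\ln^2s$, in place of the $\ln s$ law of the black ring [5].

## Conclusion

Total reflection saturates unitarity, but in a local theory with pion production it can occur in $pp$ scattering only if the proton becomes completely transparent to neutral pions. With exact isospin the same holds for charged pions, since $S^{\pi^0}$ is the mean of the two contractions $S^{\pi^+}$ and $S^{\pi^-}$. In particular, Eq. (1) cannot describe the asymptotics of both $pp$ and $\pi p$ scattering. The displacements $\mathbf b_n$ in (4) are arbitrary, so the restriction is not confined to the centre of the disk.

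The Good–Walker picture [15] explains the result informally. A proton has a component containing a virtual pion. If the pion acquires a factor other than $+1$ in the collision, this component changes relative to the others, and the proton cannot emerge intact with certainty.

The result has definite limits. It gives no numerical value for $N$ or $1-R_\infty$. It does not address a limiting phase that depends on $b$, or reflection confined to a small core. Nor does it establish the black disk advocated in [4]. Partial reflection at the LHC and a further rise of $R(s)$ remain compatible with it, but under (17) that rise cannot end in a totally reflecting disk.
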